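# A short proof that nonemptiness of finite-word hyperautomata is undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Bonakdarpour and Sheinvald proved that nonemptiness of nondeterministic finite-word hyperautomata is undecidable, already for the quantifier prefix ∀∃∃. We give a half-page proof, directly from the halting problem, that needs only the prefix ∀∃. Its correctness argument is one induction on word length.

We also treat the decidable side of their nonemptiness classification, using one algorithm and one reduction. This recovers their bounds, except for the claimed PSPACE upper bound for unrestricted ∃\*∀\* prefixes. We show that this bound is false: the problem is complete for space $2^{O(\log^2 n)}$.

## 1. Introduction

### Definitions

For words $w_1,\dots,w_k$ over a finite alphabet $\Sigma$, write the words as rows, called *tracks*. Pad them on the right with a new symbol $\#$ to the length of the longest. The sequence of columns is the word $\operatorname{zip}(w_1,\dots,w_k)$.

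A *nondeterministic finite-word hyperautomaton* (NFH) [1] consists of a quantifier prefix $\mathsf Q_1x_1\cdots\mathsf Q_kx_k$ and a nondeterministic finite automaton (NFA) over $(\Sigma\cup\{\#\})^k$. The NFA *recognizes* the relation $R$ of those tuples whose zip it accepts. The NFH *accepts* a nonempty set $S\subseteq\Sigma^*$ if

$$\mathsf Q_1x_1\in S\ \cdots\ \mathsf Q_kx_k\in S:\quad R(x_1,\dots,x_k).$$

As in [1], $S$ may be infinite, and the empty set is excluded. The *nonemptiness problem* asks whether a given NFH accepts some set.

We take the undecidability of this problem as the main theorem of [1], and prove it in the following form.

**Theorem 1.** *Nonemptiness of NFH is undecidable for the prefix ∀∃. The same holds for every fixed prefix in which some ∀ precedes some ∃, including ∀∃∃. These statements remain true over a two-letter alphabet, and also if only finite sets $S$ are allowed.*

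### Previous proofs

The proof in [1] adapts Finkbeiner and Hahn's reduction from Post's correspondence problem to HyperLTL satisfiability [3]. It uses the prefix ∀∃∃. A word encodes a pair of strings, with marked domino boundaries and internal padding. The automaton checks the removal of a domino by shifting the two strings by different amounts, keeping buffers in its state. A third variable supplies a complete solution.

The extended version [2] also lists ∀∃∃ in its table of results. Undecidability for ∀∃ is stated there and by Frenkel and Sheinvald [4].

For HyperLTL there are also reductions from counter machines [5, 6]. Two further routes reach ∀∃ by invoking a harder theorem.

- Mascle and Zimmermann [5] note a reduction to ∀∃ HyperLTL from Turing machine immortality, whose undecidability is Hooper's theorem [7].
- The sentence $\forall x\exists y\,R(x,y)$ holds in some nonempty set exactly when the graph $R$ has an infinite walk. Kuske and Lohrey [8] proved that the existence of an infinite path in an automatic successor tree is $\Sigma^1_1$-complete. This yields undecidability, of a higher degree than is claimed in [1] or here.

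### What is new

The main contribution is the proof of Theorem 1, not its statement. The proof assumes only the undecidability of the halting problem. It needs no boundary marks, shift buffers or third variable. It never checks that a word is a well-formed configuration.

The ingredients have precedents. Writing machine steps as rewriting rules goes back to Post [9]. Descent through partial solutions appears in [1, 3]. Frenkel and Sheinvald [4] force a given finite language with ∀∃ by arranging its words in a cycle. Configuration graphs with no infinite backward path are used for automatic structures, typically through reversible machines; see [10]. Here that property comes from appending one blank at each step.

Section 3, which is independent of Theorem 1, treats the remaining prefixes. The size of an NFH is the length of its description, with transitions listed explicitly. Logarithms are to base 2.

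**Theorem 2.** *Nonemptiness of NFH is:*

1. *NL-complete for the prefix classes ∃\* and ∀\*;*
2. *PSPACE-complete for prefixes $\exists^m\forall^r$ when $r\ge1$ is fixed and $m$ varies, and also when $m\ge3$ is fixed and $r$ varies;*
3. *complete for $\mathrm{DSPACE}(2^{O(\log^2 n)})$ under polynomial-time reductions for the whole class ∃\*∀\*, and therefore not in PSPACE.*

Part 1, the lower bounds in part 2, the upper bound for fixed $r$, and the decidability of ∃\*∀\* are from [1]. Part 3 is, to my knowledge, new. It corrects the PSPACE-completeness claim in [1, 2]. The results of [1] on other problems are not considered here.

## 2. Proof of Theorem 1

The idea is that every word must exhibit a predecessor, except that the initial configuration must exhibit a halting configuration.

Let $M$ be a deterministic Turing machine with a one-way infinite tape. It has state set $Q$, a disjoint tape alphabet $\Gamma$ with blank $\square$, start state $s$ and halting state $h$. It is undecidable whether $M$, started on the blank tape, reaches $h$.

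**The construction.** Put $\Sigma=Q\cup\Gamma$. As usual, write a configuration as the tape contents with the state inserted before the scanned letter. The instruction "in state $q$ reading $a$, write $b$ and enter $p$" gives the rules

$$qa\to bp\quad\text{(right move)},\qquad cqa\to pcb\ \text{ for all } c\in\Gamma\quad\text{(left move)}.$$

For arbitrary words $x,y\in\Sigma^*$, write $y\vdash x$ if

$$y=u\lambda v\quad\text{and}\quad x=u\rho v\,\square\qquad\text{for some rule }\lambda\to\rho\text{ and some }u,v\in\Sigma^*.$$

Each step makes the word one letter longer. The words reachable from $s\square$ are exactly the successive configurations of $M$ on the blank tape, since the appended blanks keep the head inside the word.

Take the NFH $\forall x\exists y\,R(x,y)$, where

$$\boxed{\,R(x,y)\iff y\vdash x\ \ \text{ or }\ \ (x=s\square\text{ and }h\text{ occurs in }y).\,}$$

An NFA for $R$ is computable from $M$. The two sides of each rule have equal length, so with $D=\{(a,a):a\in\Sigma\}$ the first alternative is the regular language

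$$\bigcup_{\lambda\to\rho}D^*\,\operatorname{zip}(\rho,\lambda)\,D^*\,(\square,\#).$$

The second alternative is a finite-state test on each track separately.

**If $M$ halts, a finite set is accepted.** Let $s\square=c_0\vdash c_1\vdash\dots\vdash c_T$ be the halting run. Then $R(c_t,c_{t-1})$ holds for $1\le t\le T$, and $R(c_0,c_T)$ holds. So $\{c_0,\dots,c_T\}$ is accepted.

**If any set $S$ is accepted, $M$ halts.** Every $x\in S$ other than $s\square$ has a predecessor $y\vdash x$ in $S$, and $y$ is shorter than $x$. By induction on length, every word of $S$ is reachable from $s\square$ along a path inside $S$. Since $S$ is nonempty, $s\square\in S$.

Choose $y\in S$ with $R(s\square,y)$. As $y$ is reachable from $s\square$, it is not shorter than $s\square$, so $y\vdash s\square$ is impossible. Hence the reachable word $y$ contains $h$, and $M$ halts.

This proves undecidability for ∀∃, both for arbitrary sets and for finite sets.

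**Two letters and other prefixes.** Encode the letters by distinct binary blocks of a common length $j$, encode $\#$ by $\#^j$, and replace each transition by a path of $j$ transitions. The new relation holds exactly between the codes of $R$-related words, so nonemptiness is preserved.

Given a prefix with a ∀ before an ∃, use those two variables as $x$ and $y$. Let the NFA ignore the other tracks, and ignore columns in which both $x$ and $y$ have ended. Quantifying an unused variable over a nonempty set has no effect. ∎

## 3. Proof of Theorem 2

We use three textbook facts [11].

- NFA nonemptiness is NL-complete.
- Savitch's theorem: $\mathrm{NSPACE}(g)\subseteq\mathrm{DSPACE}(g^2)$ for space-constructible $g\ge\log n$.
- The space hierarchy theorem: for such $g$, if $f=o(g)$, then $\mathrm{DSPACE}(f)\subsetneq\mathrm{DSPACE}(g)$.

### 3.1 Upper bounds

Let the input NFH have size $N$.

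Whether it accepts a singleton can be decided in NL: search for an accepting path using only labels $(a,\dots,a)$ with $a\in\Sigma$. This settles ∀\*, because for that prefix every nonempty subset of an accepted set is accepted.

Now let the prefix be $\exists^m\forall^r$ with $m\ge1$. As observed in [1, 3], the NFH is nonempty if and only if there are words $w_1,\dots,w_m$ such that

$$R(w_1,\dots,w_m,w_{f(1)},\dots,w_{f(r)})\quad\text{for all }f:\{1,\dots,r\}\to\{1,\dots,m\}.\tag{1}$$

Indeed, the existential witnesses in an accepted set satisfy (1). Conversely, (1) implies that $\{w_1,\dots,w_m\}$ is accepted.

To find such words, guess $\operatorname{zip}(w_1,\dots,w_m)$ column by column, and guess one run of the NFA for each $f$. Check that no column consists only of padding and that padding, once begun on a track, continues. Accept if all runs end in accepting states.

A column can be stored as a pointer to a transition whose label begins with it. We need only the current and previous columns and the current state of each run. The algorithm therefore uses nondeterministic space

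$$O(m^r\log N).$$

This is logarithmic for $r=0$ and polynomial for fixed $r$.

Suppose that (1) holds with $w_i\ne w_j$. These words differ in some column, counting padding. At that column, the $2^r$ maps $f$ with values in $\{i,j\}$ require $2^r$ different transition labels. Hence $2^r\le N$.

So if $2^r>N$, the singleton test decides nonemptiness. Otherwise

$$m^r\le N^{\log m}\le 2^{\log^2N},$$

and the middle term is polynomial for fixed $m$. Savitch's theorem now gives the upper bounds in parts 2 and 3.

### 3.2 Lower bounds

An NFA over $\Sigma$, equipped with either single quantifier, is a nonempty NFH exactly when its language is nonempty. This gives NL-hardness and finishes part 1.

The other lower bounds all come from the next lemma. As in [1], the universal variables select a position to be checked. Here each of them supplies $\ell$ bits of its address.

**Lemma 3.** *Let $\ell,r\ge1$. Let $M$ be a deterministic machine with tape alphabet $\{0,1\}$, started in state $s\ne h$ at cell $0$ of an all-zero tape. Suppose its head stays in the cells $0,\dots,2^{\ell r}-1$. In time polynomial in $|M|$, $2^\ell$ and $2^r$, one can construct an NFH over $\{0,1\}$ with prefix $\exists^{2^\ell+1}\forall^r$ that is nonempty if and only if $M$ reaches $h$.*

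**Proof.** Put $L=\ell r$. Write cell addresses with $L$ bits, least significant first.

*Checking one cell.* A *record* is a sequence $(p_0,b_0),\dots,(p_{T-1},b_{T-1})$ of addresses and bits, with $T\ge1$. It claims that at step $t$ the head is at $p_t$ and reads $b_t$. Feeding the bits $b_t$ to the program of $M$ determines states $q_0=s,q_1,\dots,q_T$, written bits $b'_t$, and moves $e_t=\pm1$.

For an address $a$, the record *passes test $a$* if the following hold.

- We have $p_0=0$, all the required instructions exist, and $q_T=h$.
- Whenever $p_t=a$, we have $b_t=b'_u$ for the latest $u<t$ with $p_u=a$, or $b_t=0$ if there is no such $u$.
- Whenever $p_t=a$ and $t+1<T$, we have $p_{t+1}=a+e_t$.

The true record of a run reaching $h$ passes all tests. Conversely, a record passing all tests is true, by induction on $t$. If $p_t$ and all earlier entries are correct, then test $p_t$ forces $b_t$ and $p_{t+1}$ to be correct. Thus $M$ reaches $h$ if and only if some record passes all tests.

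A single deterministic automaton, the *tester*, can perform test $a$ if it is shown the bits of $a$ alongside those of each $p_t$. It remembers:

- the state of $M$;
- its position in the current block $p_tb_t$;
- the content of cell $a$;
- the previous move, if that move was made from cell $a$.

While reading $p_t$, it checks the equations $p_t=a$, $p_t=a+1$ and $p_t+1=a$ with constant extra memory for comparisons and carries. So the tester has $O(|M|L)$ states.

*Supplying the address.* Use the prefix

$$\exists x\ (\exists y_d)_{d\in\{0,1\}^\ell}\ \forall z_1\cdots\forall z_r.$$

The NFA checks two conditions.

**(A)** All tracks are binary words of the same length, and for some record of length $T\ge1$,

$$x=1\,p_0b_0\,p_1b_1\cdots p_{T-1}b_{T-1},\qquad y_d=0\,(d^{\,r}0)^T\quad\text{for every }d.$$

Here $d^{\,r}$ is the word $d$ repeated $r$ times.

**(B)** Either some $z_i$ begins with $1$, or the tester accepts the record in $x$. In each block, the tester takes the $i$-th group of $\ell$ bits of $a$ from the corresponding positions of track $z_i$.

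By (1), we may let the $z_i$ range only over $x$ and the words $y_d$. Assume these words satisfy (A). If some $z_i$ is $x$, then (B) holds automatically. Otherwise $z_i=y_{d_i}$ for each $i$, and (B) is exactly test $a=d_1\cdots d_r$. Every address arises in this way. So the NFH is nonempty if and only if some record passes all tests.

*Size.* Both conditions can be checked deterministically with $O(|M|L)$ states. Each state either is the start state or knows the position in the block. By (A), it therefore determines the next bit of every $y_d$. Only the bits of $x,z_1,\dots,z_r$ can vary, so each state has at most $2^{r+1}$ outgoing transitions. Each label has $2^\ell+1+r$ entries. The automaton can thus be listed in the stated time. ∎

Take a language decidable in space $g(n)\ge n$. From an input of length $n$, we can build in polynomial time a binary machine $M$ that writes the input, simulates the decider in $O(g(n))$ cells, and reaches $h$ exactly on acceptance. Apply Lemma 3 with the following parameters, chosen large enough that $2^{\ell r}$ cells suffice.

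| Space $g(n)$ | $\ell$ | $r$ | Prefix |
|---|---|---|---|
| polynomial | $O(\log n)$ | any fixed $r\ge1$ | $\exists^*\forall^r$ |
| polynomial | $1$ | $O(\log n)$ | $\exists^3\forall^*$ |
| $2^{O(\log^2n)}$ | $O(\log n)$ | $O(\log n)$ | $\exists^*\forall^*$ |

In every row, $2^\ell$ and $2^r$ are polynomial in $n$, so the reduction runs in polynomial time. For fixed $m>3$, add existential tracks that are required to equal $x$. This proves hardness in parts 2 and 3.

Finally, the hierarchy theorem gives

$$\mathrm{PSPACE}\subseteq\mathrm{DSPACE}\big(2^{\lceil\log n\rceil^2}\big)\subsetneq\mathrm{DSPACE}\big(2^{2\lceil\log n\rceil^2}\big).$$

PSPACE is closed under polynomial-time reductions, so a problem hard for the last class is not in PSPACE. This completes the proof of Theorem 2. ∎

### 3.3 The discrepancy with the earlier bound

The proof in [1] builds a product of $m^r$ automata. It then estimates the size of this product using the fact that the transition relation is exponential in $r$. That fact bounds $2^r$ by the input size, but it does not bound $m^r$ by a polynomial.

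Counting the entire alphabet $(\Sigma\cup\{\#\})^k$ in the input size does not restore the claim. Take $\ell=\lceil\log\log n\rceil$ and $r=O(\log n)$ in Lemma 3. There are then $k=O(\log n)$ variables, so even this alphabet has polynomial size. The problem remains hard for $\mathrm{DSPACE}(n^{O(\log\log n)})$, which also strictly contains PSPACE by the hierarchy theorem.
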